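\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\hd}{\hat{\mathrm{d}}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\slC}{\mathfrak{sl}(2,\C)}
\newcommand{\p}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\eop}{\begin{flushright}$\Box$\end{flushright}}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newtheorem{col}[theo]{Corollary}

\begin{document}
\title{All local holomorphic solutions of the dispersionless
Kadomtsev--Petviashvili equation as limits from the Painlev\'e I and II
hierarchies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dunajski and Tod used the first two Painlev\'e transcendents to construct
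solutions of the dispersionless KP (dKP) equation. We extend their hodograph
transformation to all members of the Painlev\'e I and II hierarchies, and prove
that the resulting solutions are dense. Every local holomorphic solution of dKP
is a uniform limit of them on a fixed neighbourhood, and any finite jet can be
matched exactly. A single transcendent from each member of either hierarchy is
enough; for Painlev\'e I it is the one with vanishing Cauchy data.

The corresponding density statements follow for Einstein--Weyl spaces of dKP
type, and for the associated null-K\"ahler metrics.
\end{abstract}

\section{Introduction}

A Weyl structure on a complex three-manifold is a conformal class $[h]$ together
with a torsion-free connection $D$ such that $Dh=\omega\otimes h$. It is
Einstein--Weyl (EW) when the symmetric part of the Ricci tensor of $D$ is a
multiple of $h$. Dunajski, Mason and Tod \cite{DMT} found the local form
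\begin{equation}\label{EW}
h=\d y^2-4\d x\d t-4u\d t^2,\qquad \omega=-4u_x\d t
\end{equation}
of the EW structures with a parallel weighted null vector. Here $u(x,y,t)$ is
any solution of the dKP equation
\begin{equation}\label{dkp}
(u_t-uu_x)_x=u_{yy},
\end{equation}
so these structures depend on two arbitrary functions of two variables.

In \cite{DT} Dunajski and Tod showed that Painlev\'e I and II give solutions of
(\ref{dkp}) whose level sets are central quadrics. The same ansatz had earlier
been applied to the $SU(\infty)$ Toda equation \cite{Tod}. Ferapontov, Huard and
Zhang \cite{FHZ} classified the integrable equations which admit it, and obtained
all six Painlev\'e equations. Other equations were treated in \cite{DP,Pl}, and
the degenerate levels and confluence of the dKP quadrics have recently been
studied in \cite{HPK}. The dKP solutions in these works form finite-dimensional
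families governed by second order ODEs.

Our aim is to show that these families are the first terms of a sequence whose
union is dense among \emph{all} local holomorphic solutions. For each $n\geq2$ we
consider a system of Nahm type for matrices $\Phi_1,\dots,\Phi_{n+1}\in\slC$
depending on $a=(a_1,\dots,a_{n-1})$. It is the $(n-1)$st member of the
Painlev\'e I or II hierarchy, according as $\Phi_{n+1}$ is nilpotent or
semisimple. The relations
\[
t_k=\tr(\mu\Phi_k(a)),\qquad k=1,\dots,n+1,\qquad \tr\mu^2=\mbox{const},
\]
define $a$ and $\mu\in\slC$ as functions of the $t_k$. There are two main
results.
\begin{enumerate}
\item The function $u=a_1$ satisfies dKP in $(x,y,t)=(t_1,t_2,t_3)$ for all fixed
values of $t_4,\dots,t_{n+1}$ (Theorem \ref{hodo}). The case $n=2$ is the
construction of \cite{DT}.
\item For each $n$ take only one solution $\Phi$, the symmetric solution of
Definition \ref{symm}. Up to the scaling symmetries of dKP, the resulting
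functions $u$ approximate every holomorphic germ of a solution uniformly on a
fixed neighbourhood, and can be made to agree with it to any finite order at the
centre (Theorem \ref{main}). No genericity assumption is made on the germ.
\end{enumerate}

Section \ref{Sid} contains two identities which are used throughout. The higher
Nahm equations are introduced in Section \ref{Snahm}, and the hodograph
transformation in Section \ref{Shodo}. In Section \ref{Salg} we prove that the
algebraic solutions of Krichever \cite{Kr} are dense. In Section \ref{Smain} we
show that these are in turn limits of Painlev\'e solutions; the mechanism is the
contraction \cite{IW} of $\slC$ to the Heisenberg algebra. Section \ref{Sex} gives
explicit formulae for $n=2,3$, and Section \ref{Sgeo} returns to geometry.

\subsection{Reader's guide}

A reader who only wants new solutions needs Sections \ref{Sid}--\ref{Shodo} and
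\ref{Sex}. A prime denotes $\p/\p\la$, the symbol $\d$ is the exterior derivative
at fixed $\la$, and $\hd$ is the exterior derivative in all variables including
$\la$. The polynomial part of a Laurent series in $\la^{-1}$ is $(\ )_+$, and the
remainder is $(\ )_-$. The letter $\Delta$ stands for a closed polydisc centred at
the origin of $\C^3$. A function is holomorphic on a compact set if it is
holomorphic near that set.

We call a solution $z(X)$ of a square holomorphic system $G(z,X)=0$
\emph{non-degenerate} if $\p G/\p z$ is invertible along it. We shall repeatedly
use the following form of the implicit function theorem.
\begin{itemize}
\item[(S)] Let $z(X)$ be a non-degenerate holomorphic solution over a compact set,
and let $G_\ep\to G$ uniformly near its graph. Then for small $\ep$ the system
$G_\ep=0$ has a non-degenerate holomorphic solution over the same set, and this
tends uniformly to $z(X)$.
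\end{itemize}

\section{Two identities}\label{Sid}

Both lemmas below are forms of standard facts about the dKP hierarchy
\cite{Kr,TT,DMT}. Put
\[
e_u=\d x+\la\,\d y+(\la^2+u)\,\d t .
\]

\begin{lemma}\label{twoform}
Let $\Omega$ be a closed two-form in the variables $(x,y,t,\la)$ such that
$\Omega\wedge\Omega=0$ and $\Omega(\p_\la,\cdot)=e_u$. Then $u$ satisfies
{\em(\ref{dkp})}.
\end{lemma}
{\bf Proof.} Closure gives
$\Omega=\d\la\wedge e_u+\la\,\d u\wedge\d t+\varpi$, where
\[
\varpi=f_1\,\d y\wedge\d t+f_2\,\d t\wedge\d x+f_3\,\d x\wedge\d y
\]
is closed and independent of $\la$. The condition $\Omega\wedge\Omega=0$ reads
\[
f_1+\la f_2+(\la^2+u)f_3+\la u_y-\la^2u_x=0 .
\]
Hence $f_3=u_x$, $f_2=-u_y$, $f_1=-uu_x$, and $\d\varpi=0$ is (\ref{dkp}).
\eop

A series $L=\la+\sum_{i\geq1}a_i\la^{-i}$ will be called \emph{normalised}, with
\emph{potential} $a_1$. Put $H_k=(L^k)_+/k$ for $k\geq1$. Then
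$H_k'=(L^{k-1}L')_+$ is monic of degree $k-1$, and
\[
H_1'=1,\qquad H_2'=\la,\qquad H_3'=\la^2+a_1 .
\]
Any Laurent series $M$ in $\la^{-1}$ has a unique expansion
$M=\sum_k t_kL^{k-1}$, with $k$ bounded above.

\begin{lemma}\label{times}
If $L$ and $M$ depend on parameters, then
\[
(L'\d M-M'\d L)_+=\sum_{k\geq1}H_k'\,\d t_k .
\]
If the parameters are $(x,y,t)\in\Delta$ and $u$ is the potential of $L$, this
one-form equals $e_u$ exactly when
\begin{equation}\label{tk}
t_1=c_1+x,\quad t_2=c_2+y,\quad t_3=c_3+t,\quad t_k=c_k\quad(k\geq4)
\end{equation}
for some constants $c_k$.
\end{lemma}
{\bf Proof.} The chain rule gives $L'\d M-M'\d L=\sum_kL^{k-1}L'\,\d t_k$, and the
terms with $k\leq0$ have no polynomial part. The second statement holds because
the $H_k'$ are linearly independent.
\eop

\section{Higher Nahm equations}\label{Snahm}

Let $\g$ be a complex matrix Lie algebra and let $n\geq2$. In this section and the
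next, the $H_k$ are formed from the finite series
\begin{equation}\label{Lfin}
L=\la+a_1\la^{-1}+\dots+a_{n-1}\la^{1-n},
\end{equation}
and $\p_i=\p/\p a_i$. Given $\g$-valued functions $\Phi_1,\dots,\Phi_{n+1}$ of
$a$, define $A$ and $B_i$ by
\[
\mathcal{A}=\sum_{k=1}^{n+1}\Phi_k\,\hd H_k=A\,\d\la+\sum_{i=1}^{n-1}B_i\,\d a_i .
\]
These are polynomials in $\la$, with $A=\Phi_{n+1}\la^n+\Phi_n\la^{n-1}+\dots$ and
$B_i=\Phi_{n+1}\la^{n-i}+\dots$. The \emph{higher Nahm equations} are
\begin{equation}\label{nahm}
\sum_{k=1}^{n+1}(\p_i\Phi_k)H_k'=[B_i,A],\qquad i=1,\dots,n-1,
\end{equation}
or equivalently $\p_iA=B_i'+[B_i,A]$. For $n=2$ they are, up to gauge and
normalisation, the generalised Nahm equations of Calderbank \cite{Ca} which were
used in \cite{DT}. In general they are isomonodromy equations in the sense of
\cite{JMU}. We need their compatibility for arbitrary $\g$, so we give a proof.

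\begin{prop}\label{compat}
Equations {\em(\ref{nahm})} express each $\p_i\Phi_k$ as a polynomial in $a$ and
$\Phi$, with $\p_i\Phi_{n+1}=0$. Any initial values at a point extend to a unique
local solution, and for this solution
$\hd\mathcal{A}=\mathcal{A}\wedge\mathcal{A}$.
\end{prop}
{\bf Proof.} Put $\phi=\sum\Phi_kL^{k-1}$. Then
$\mathcal{A}=\phi\,\hd L-\varrho$, where $\varrho=O(\la^{-1})$ and $\hd L=O(1)$.
Therefore
\begin{equation}\label{AA}
\mathcal{A}\wedge\mathcal{A}=[\phi,\varrho]\wedge\hd L+\varrho\wedge\varrho .
\end{equation}
It follows that $[B_i,A]$ has degree at most $n-1$, which proves the first
statement.

Let $D_i$ be the vector fields defined by (\ref{nahm}) on the space of $(a,\Phi)$,
and put
\[
\mathcal{F}=\sum_{i,k}(D_i\Phi_k)\,\d a_i\wedge\hd H_k-\mathcal{A}\wedge\mathcal{A}.
\]
The components of $\mathcal{F}$ which involve $\d\la$ vanish by (\ref{nahm}). The
others are the polynomials $\mathcal{F}_{ij}=D_iB_j-D_jB_i-[B_i,B_j]$. From
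(\ref{AA}) and $\hd H_k=L^{k-1}\hd L+O(\la^{-1})$ we get
$\mathcal{F}\wedge\hd L=O(\la^{-1})$. The coefficient of
$\d a_i\wedge\d a_j\wedge\d\la$ in this form is $\mathcal{F}_{ij}L'$, so
$\mathcal{F}_{ij}=0$. Hence
$[D_i,D_j]A=\mathcal{F}_{ij}'+[\mathcal{F}_{ij},A]=0$, and the $D_i$ commute. The
Frobenius theorem gives the solution, and $\mathcal{F}$ is its curvature.
\eop

\subsection{The Painlev\'e I and II hierarchies}\label{Shier}

Take $\g=\slC$ and write $s=a_{n-1}$. Note that $B_{n-1}=\la\Phi_{n+1}+\Phi_n$.
\begin{itemize}
\item {\bf Nilpotent} $\Phi_{n+1}$. By (\ref{AA}),
$\p_i\Phi_n\in[\Phi_{n+1},\g]$, so $\tr(\Phi_n\Phi_{n+1})$ is constant. Take it to
be $1$, with
$\Phi_{n+1}=\left(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\right)$. The gauge
transformation by $1+(\Phi_n)_{11}\Phi_{n+1}$ brings $B_{n-1}$ and $A$ to the form
\[
B_{n-1}=\begin{pmatrix}0&1\\ \la-2v&0\end{pmatrix},\qquad
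A=\begin{pmatrix}\alpha&\beta\\ \gamma&-\alpha\end{pmatrix},
\]
with $\beta$ monic of degree $n-1$. The equation for $\p_sA$ becomes
$\alpha=-\beta_s/2$, $\gamma=(\la-2v)\beta-\beta_{ss}/2$ and
\begin{equation}\label{lenard}
\tfrac12\beta_{sss}-2(\la-2v)\beta_s+2v_s\beta+1=0 .
\end{equation}
The positive powers of $\la$ give the Lenard recursion. The constant term
integrates to an ODE of order $2n-2$ for $v(s)$, the $(n-1)$st member of the
Painlev\'e I hierarchy \cite{Ta}.
\item {\bf Semisimple} $\Phi_{n+1}$. The equations deform a $2\times2$ system
whose only singularity is an unramified pole of order $n+2$. This is Painlev\'e II
for $n=2$ \cite{JM}, and the Painlev\'e II hierarchy of Jimbo--Miwa type for
larger $n$ \cite{GJP}.
\end{itemize}
These identifications explain the terminology. The proofs below use only
(\ref{nahm}).

\begin{defi}\label{symm}
Fix $E,F\in\slC$ such that $E$, $F$ and $Z=[E,F]$ form a basis. The symmetric
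solution of {\em(\ref{nahm})} is the one with
\[
A=\la^nE+\la^{n-1}F\qquad\mbox{at}\quad a=0 .
\]
\end{defi}
The choice $E=\left(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\right)$, $F=E^T$
belongs to the Painlev\'e I hierarchy. In this case $\alpha=0$,
$\beta=\la^{n-1}$, $\gamma=\la^n$ at $a=0$, and the Lenard recursion shows that
$v$ and its first $2n-3$ derivatives in $s$ vanish there. For $n=2$ this is a
symmetric solution in the sense of Kitaev \cite{Ki}. The choice
$E=\mathrm{diag}(1,-1)$,
$F=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ belongs to the
Painlev\'e II hierarchy.

\section{dKP from the higher isomonodromy problems}\label{Shodo}

Let $\mathcal{O}\subset\g^*$ be a two-dimensional coadjoint orbit, and let
$\g_\mu$ be the stabiliser of $\mu\in\mathcal{O}$. A solution of (\ref{nahm})
defines a map between manifolds of dimension $n+1$,
\begin{equation}\label{map}
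(a,\mu)\longmapsto(t_1,\dots,t_{n+1}),\qquad t_k=\mu(\Phi_k(a)).
\end{equation}

\begin{theo}\label{hodo}
The map {\em(\ref{map})} is locally invertible at $(a,\mu)$ provided that neither
$\Phi_{n+1}$ nor any of the matrices $A(\la)$, $\la\in\C$, lies in $\g_\mu$. If
$U(t_1,\dots,t_{n+1})$ is the $a_1$ component of any local inverse, then
\[
u=U(c_1+x,\,c_2+y,\,c_3+t,\,c_4,\dots,c_{n+1})
\]
satisfies the dKP equation for all constants $c_k$.
\end{theo}
{\bf Proof.} Take a tangent vector $(\delta a,\delta\mu)$ with
$\delta\mu=\mu([\xi,\cdot\,])$, $\xi\in\g$, and put $B=\xi+\sum B_i\delta a_i$.
By (\ref{nahm}),
\[
\sum_kH_k'\,\delta t_k=\mu([B,A]).
\]
Let a bar denote the image in $\g/\g_\mu$, on which $\mu([\cdot,\cdot])$ is an
area form. If all $\delta t_k$ vanish, then $\bar B=f\bar A$ with $f$ rational in
$\la$. As $\bar A$ has no zeros, $f$ is a polynomial. As
$\deg\bar B<n=\deg\bar A$, it is zero. The $\bar B_i$ have the distinct positive
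degrees $n-i$, so $\delta a=0$ and $\bar\xi=0$. This proves the first statement.

For the second, write locally $\mu=\mu_*\circ\mathrm{Ad}_g$, where $\mu_*$ is
fixed and $g=g(\mu)$ takes values in the group. The one-form
$\vartheta=\d g\,g^{-1}+g\mathcal{A}g^{-1}$ is a gauge transform of $\mathcal{A}$,
so $\hd\vartheta=\vartheta\wedge\vartheta$. Consider the closed two-form
\[
\Omega=-\hd\,\mu_*(\vartheta)=\sum_k\hd H_k\wedge\d t_k-\d\,\mu_*(\d g\,g^{-1}).
\]
It is the pull-back by $\vartheta$ of the skew form $-\mu_*([\cdot,\cdot])$, which
has rank two. Hence $\Omega\wedge\Omega=0$. On the three-manifold (\ref{tk}) we
have $\Omega(\p_\la,\cdot)=\sum H_k'\,\d t_k=e_u$ with $u=a_1$, and Lemma
\ref{twoform} applies.
\eop

For $\g=\slC$, identified with its dual by the trace form, the orbits are the
quadrics $\tr\mu^2=\mbox{const}$, and $\g_\mu=\C\mu$. If the $\Phi_k(a)$ span
$\g$, then the level set of $a$ in $\C^{n+1}$ is a central quadric in a
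three-dimensional subspace. Thus $u$ is determined by one quadratic and $n-2$
linear relations among the $t_k$.

Now fix $E,F,Z$ as in Definition \ref{symm}. The orthogonal complement of $Z$ is
spanned by $E$ and $F$. Hence the orbit of the covector which takes the values
$0,0,1$ on $E,F,Z$ has the equation
\begin{equation}\label{orbit}
\mu(Z)^2+\mathcal{K}(\mu(E),\mu(F))=1,
\end{equation}
where $\mathcal{K}$ is a quadratic form.

\begin{defi}\label{Psol}
Let $U_n$ be the many-valued function given by Theorem {\em\ref{hodo}} for the
symmetric solution and the orbit {\em(\ref{orbit})}. A Painlev\'e solution on
$\Delta$ is a holomorphic function on $\Delta$ of the form
\begin{equation}\label{scaled}
\ep^{-2}U_n\big(c_1+\kappa\ep^{-1}x,\;c_2+\kappa\ep^{-2}y,\;
c_3+\kappa\ep^{-3}t,\;c_4,\dots,c_{n+1}\big),
\end{equation}
for some $n$, some branch of $U_n$, and constants $c_k$ and $\ep,\kappa\neq0$.
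\end{defi}
The constants $\ep$ and $\kappa$ parametrise scaling symmetries of (\ref{dkp}), so
every Painlev\'e solution satisfies dKP.

\section{Algebraic solutions}\label{Salg}

In this section and the next, all data may depend holomorphically on an auxiliary
parameter $\sigma$ in a closed ball. The $c_k$ then depend holomorphically on
$\sigma$, and all limits are uniform in $\sigma$. By compactness, the degrees and
the small parameters which we introduce can be chosen independently of $\sigma$.

A \emph{Lax polynomial} with potential $u$ is a polynomial
$P=\la^m+mu\la^{m-2}+\dots$, where $m\geq2$. Its root $L=P^{1/m}$ is a normalised
series with potential $u$.

\begin{defi}
An algebraic solution on $\Delta$ consists of a Lax polynomial $P$ with potential
$u$ and a polynomial $Q$, with coefficients holomorphic on $\Delta$, such that
\begin{equation}\label{string}
P'\d Q-Q'\d P=e_u .
\end{equation}
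\end{defi}
Lemma \ref{twoform} with $\Omega=\hd P\wedge\hd Q$ shows that $u$ satisfies dKP.
The $\d x$ component of (\ref{string}) shows that $P'$ and $Q'$ are coprime at
every point. These solutions, and the hodograph description below, are due to
Krichever \cite{Kr}; see also \cite{TT}.

\begin{lemma}\label{hodlemma}
The pair $(P,Q)$ is an algebraic solution if and only if
\begin{equation}\label{H}
\Big(\sum_{k\geq1}t_kP^{k/m-1}\Big)_-=O(\la^{-m})
\end{equation}
and $mQ=(\sum_{k\geq1}t_kP^{k/m-1})_+$, where the $t_k$ are given by
{\em(\ref{tk})} with finitely many non-zero $c_k$. In this case $P$ is a
non-degenerate solution of {\em(\ref{H})}, regarded as $m-1$ polynomial equations
for the $m-1$ coefficients of $P$.
\end{lemma}
{\bf Proof.} Expand $M=mL^{m-1}Q$ as $\sum t_kL^{k-1}$. Then
$L'\d M-M'\d L=P'\d Q-Q'\d P$, so by Lemma \ref{times} equation (\ref{string}) is
equivalent to (\ref{tk}). The terms with $k\leq0$ contribute an arbitrary series
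$O(\la^{-m})$ to $mQ$. Hence a polynomial $Q$ with prescribed $t_k$, $k\geq1$,
exists exactly when (\ref{H}) holds, and it is then given by the stated formula.

Suppose that $\delta P$ solves the linearisation of (\ref{H}) at fixed $t_k$, and
let $\delta Q$ be the induced variation of $Q$. Lemma \ref{times} gives
$P'\delta Q=Q'\delta P$. Thus $P'$ divides $\delta P$. Since
$\deg\delta P\leq m-2$, we get $\delta P=0$.
\eop

\subsection{Cauchy data}

The Lax equations for a normalised series $L=\la+\sum a_k\la^{-k}$ are
\begin{equation}\label{lax}
L_y=\la L_x-a_{1,x}L',\qquad
L_t=(\la^2+a_1)L_x-(\la a_{1,x}+a_{2,x})L' .
\end{equation}
In components they are Benney's moment equations \cite{Be} and their first higher
flow:
\begin{align}
a_{k,y}&=a_{k+1,x}+(k-1)a_{k-1}a_{1,x},\label{by}\\
a_{k,t}&=a_{k+2,x}+a_1a_{k,x}+ka_ka_{1,x}+(k-1)a_{k-1}a_{2,x}.\label{bt}
\end{align}

\begin{lemma}\label{laxlemma}
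{\em(a)} Every solution $u$ of {\em(\ref{dkp})} holomorphic near the origin is the
potential of a solution $L$ of {\em(\ref{lax})} such that $L-\la$ is holomorphic
near $x=y=t=0$, $\la=\infty$.

{\em(b)} For an algebraic solution, $L=P^{1/m}$ satisfies {\em(\ref{lax})}.
\end{lemma}
{\bf Proof.} (a) The vector fields
\[
V_1=\p_y-\la\p_x+u_x\p_\la,\qquad V_2=\p_t-\la\p_y-u\p_x+u_y\p_\la
\]
satisfy $[V_1,V_2]=-u_xV_1$ by (\ref{dkp}). With $z=1/\la$ we have
\[
-zV_1=\p_x-z\p_y+z^3u_x\p_z,\qquad -zV_2=\p_y-z\p_t+zu\p_x+z^3u_y\p_z .
\]
So the distribution extends to an integrable one across $z=0$. It is tangent to
$z=0$ and transverse to $x=y=0$. Let $\zeta$ be the holomorphic first integral
which equals $z-u(0,0,t)z^3$ on $x=y=0$. It vanishes on $z=0$, so
$\zeta=\zeta_1z+\zeta_2z^2+\dots$. The terms of order $z$, $z^2$ and $z^3$ in the
two equations for $\zeta$ give in turn $\zeta_1=1$, $\zeta_2=0$ and $\zeta_3=-u$.
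Thus $L=1/\zeta$ is normalised, with potential $u$. The equation $V_1L=0$ is the
first of (\ref{lax}), and it implies $u_y=a_{2,x}$. Then $(V_2+\la V_1)L=0$ is the
second.

(b) Let $Y$ be $\p_y-\la\p_x$ or $\p_t-(\la^2+u)\p_x$. Since $e_u(Y)=0$, we have
$P'\,YQ=Q'\,YP$. By coprimality $YP=fP'$ for a polynomial $f$, so $YL=fL'$. Taking
polynomial parts of $YL/L'$ gives $f=-a_{1,x}$ in the first case and
$f=-\la a_{1,x}-a_{2,x}$ in the second.
\eop

Let $\ell(\la,x)$ be a normalised series, to be regarded as the value of $L$ at
$y=t=0$. Remove $y$-derivatives with (\ref{by}), set $y=0$, and then remove
$t$-derivatives with (\ref{bt}). This expresses every Taylor coefficient of every
$a_k$ at the origin as a polynomial, with non-negative coefficients, in the Taylor
coefficients of $\ell$. Call the resulting power series $a_k[\ell]$. Any solution
of (\ref{lax}) with initial value $\ell$ has $a_k=a_k[\ell]$.

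\begin{lemma}\label{major}
Given $R,r>0$ there is a polydisc $\Delta(R,r)$ with the following property. If
$\ell$ is holomorphic with $|\ell-\la|\leq R$ for $|\la|\geq R$, $|x|\leq r$, then
each $a_k[\ell]$ is holomorphic on $\Delta(R,r)$. Among such $\ell$, uniform
convergence of $\ell$ implies uniform convergence of $a_k[\ell]$ on $\Delta(R,r)$.
\end{lemma}
{\bf Proof.} We use Zakharov's reduction \cite{Za} as a majorant. Substitution
shows that $a_k=\rho w^{k-1}$ satisfies (\ref{by}) if
\[
\rho_y=(\rho w)_x,\qquad w_y=(w^2/2+\rho)_x,
\]
and satisfies (\ref{bt}) if
\[
\rho_t=(\rho w^2+\rho^2)_x,\qquad w_t=(w^3/3+2\rho w)_x .
\]
Take $\rho=R^2/(1-x/r)$ and $w=R$ on $y=t=0$. By the Cauchy--Kovalevskaya theorem
we can solve the second system on $y=0$, and then the first. Choose $\Delta(R,r)$
inside an open polydisc on which $\rho$ and $w$ are holomorphic. Cauchy's
inequalities show that the initial value of $\rho w^{k-1}$ majorises the $k$th
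coefficient of $\ell$. By positivity, $\rho w^{k-1}$ majorises $a_k[\ell]$. This
gives convergence, and the last statement follows by dominated convergence.
\eop

\subsection{Density of algebraic solutions}

Completeness questions for a fixed hydrodynamic system were studied by Tsarev
\cite{Ts}. Here the number of components has to grow while the domain stays
fixed. We shall use the Faber polynomials $(\ell^m)_+$, whose role in dKP is
described in \cite{Teo}, with an extra term which makes their level curves simply
connected.

\begin{prop}\label{algdense}
Let $\ell$ be a normalised series which is holomorphic and satisfies
\begin{equation}\label{bounds}
|\ell/\la-1|<1/10,\qquad|\ell'-1|<1/10
\end{equation}
for $|\la|\geq R$, $|x|\leq r$. Then $a_1[\ell]$ is a uniform limit of potentials
of algebraic solutions on $\Delta(4R,r/5)$.
\end{prop}
{\bf Proof.} \emph{Step 1: the polynomial $P_0$.} Put
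\[
f=\frac{(\ell^m)_+}{(3R)^m},\qquad p=x+f,\qquad P_0=(3R)^mp .
\]
For $m\geq3$, $P_0$ is a Lax polynomial. For $|\la|\geq2R$, Cauchy's formula on
the circle of radius $R$ gives
\[
|(\ell^m)_-|\leq(1.1R)^m,\qquad|(\ell^m)_-'|\leq(1.1R)^m/R,
\]
whereas $|\ell|\geq1.8R$ and $|\ell'|\geq0.9$. On $|\la|=2R$ we also have
$|\ell|\leq2.2R$. Hence, for large $m$ and $|x|\leq r$,
\begin{enumerate}
\item[(i)] all zeros of $f$ and of $f'$ lie in $|\la|<2R$;
\item[(ii)] $|f|<r/8$ for $|\la|\leq2R$, by the maximum principle.
\end{enumerate}
For $|\la|\geq4R$ we have $|\ell|\geq3.6R$, and so for large $m$
\begin{equation}\label{close}
|P_0^{1/m}-\ell|\leq|\ell|\,\Big|\frac{P_0}{\ell^m}-1\Big|
\leq\frac{(1.1R)^m+r(3R)^m}{(3.6R)^{m-1}}\longrightarrow0 .
\end{equation}
Keep $m$ large and fixed until Step 5.

\emph{Step 2: a conjugate function.} For $|c|<r/2$ let
\[
S_c=\{(\la,x):\ |x|<r,\ p(\la,x)=c\}.
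\]
By (ii) and Rouch\'e's theorem, for $|\la|\leq2R$ the equation $p=c$ has exactly
one root $x=X(\la,c)$ in $|x|<r$, and this root is simple. So the part of $S_c$
over $|\la|\leq2R$ is a graph, on which $p_x\neq0$. Elsewhere $p'\neq0$ by (i).
Thus $p$ is a submersion along $S_c$.

The projection of $S_c$ to the disc $|x|<r$ is proper of degree $m$. Every
component of $S_c$ therefore meets the fibre over $x=c$. This fibre consists of
zeros of $f$, so by (i) it lies in the graph. Hence $S_c$ is connected.

The ramification points of the projection are the zeros of $X'=-f'/p_x$ in
$|\la|<2R$. Since $f'$ does not vanish on $\{|\la|=2R,\ |x|\leq r\}$, the functions
$f'(\la,X(\la,c))$ and $f'(\la,0)$ have the same winding number on $|\la|=2R$,
namely $m-1$. By the Riemann--Hurwitz formula $S_c$ has Euler characteristic
$m-(m-1)=1$. It is therefore simply connected.

The one-form $\d x/P_0'=-\d\la/P_{0,x}$ is holomorphic on $S_c$. Let $Q_0$ be its
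integral along $S_c$ from the point $(0,X(0,c))$. Paths of integration can be
moved to neighbouring fibres of the submersion $p$, so $Q_0$ is holomorphic on
$\{|x|<r,\ |p|<r/2\}$. By construction
\begin{equation}\label{PQ0}
P_0'Q_{0,x}-Q_0'P_{0,x}=1 .
\end{equation}

\emph{Step 3: the constants $c_k$.} Let $|x|<r/4$, and define $\rho_0<\rho_1$ by
\[
\rho_0^m=\tfrac38r(3R)^m,\qquad\rho_1^m=\tfrac12r(3R)^m .
\]
By (i) and (ii) the critical values of $P_0(\cdot,x)$ have modulus less than
$\rho_0^m$. So $L=P_0^{1/m}$ maps $\{|P_0|>\rho_0^m\}$ conformally onto
$\{|L|>\rho_0\}$. The function $Q_0$ is holomorphic on $\{|P_0|<\rho_1^m\}$, so
there is a Laurent expansion
\[
mQ_0=\sum_{k\in\Z}t_k(x)L^{k-m},\qquad\rho_0<|L|<\rho_1 .
\]
Equation (\ref{PQ0}) becomes $\sum_kt_{k,x}L^{k-1}=1/L'$. The right side is
holomorphic for $|L|>\rho_0$ and tends to $1$ at infinity. Hence $t_1=c_1+x$, and
$t_k=c_k$ is constant for $k\geq2$.

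\emph{Step 4: truncation.} Fix $\rho\in(\rho_0,\rho_1)$. For Lax polynomials $P$
near $P_0(\cdot,x)$ put
\[
G_i(P,x)=\frac1{2\pi\mathrm{i}}\oint_{|P|=\rho^m}\la^i
\sum_{k\geq1}t_kP^{k/m-1}\,\d\la,\qquad i=0,\dots,m-2 .
\]
At $P=P_0$ the sum differs from $mQ_0$ by a function which is holomorphic outside
the contour and is $O(\la^{-m})$. As $Q_0$ is holomorphic inside the contour,
$G_i(P_0,x)=0$. For the same reason, the derivative of $G_i$ at $P_0$ is
\[
\delta G_i=\frac{m}{2\pi\mathrm{i}}\oint\la^i\,\frac{Q_0'\,\delta P}{P_0'}\,\d\la .
\]
The sum of the principal parts of $Q_0'\delta P/P_0'$ is a polynomial of degree at
most $m-2$ divided by $P_0'$. If every $\delta G_i$ vanishes, this sum is
$O(\la^{-m})$, and so it is zero. By (\ref{PQ0}), $Q_0'\neq0$ at the zeros of
$P_0'$. Thus $P_0'$ divides $\delta P$, and $\delta P=0$. So $P_0$ is a
non-degenerate solution of $G=0$.

Truncating the sum at $k=N$ turns $G=0$ into (\ref{H}) on the line $y=t=0$. The
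truncated functions converge to $G$ uniformly near the graph of $P_0$ over
$|x|\leq r/5$. By (S), for large $N$ we obtain a non-degenerate solution
$P(\la,x)$ of (\ref{H}) on $|x|\leq r/5$, as close to $P_0$ as we please. Choose
$N$ so that $\ell_m=P^{1/m}$ is within $1/m$ of $P_0^{1/m}$ for $|\la|\geq4R$.

\emph{Step 5: extension to the polydisc.} By (\ref{close}), $\ell_m\to\ell$
uniformly for $|\la|\geq4R$, $|x|\leq r/5$. Since $|\ell-\la|\leq R/10$ there,
Lemma \ref{major} applies to $\ell$ and to $\ell_m$ on $\Delta=\Delta(4R,r/5)$,
for all large $m$.

The implicit function theorem extends $P(\la,x)$ to a solution of (\ref{H}) near
the origin of $\C^3$. By Lemmas \ref{hodlemma} and \ref{laxlemma}(b), the
coefficients of its $m$th root are the $a_k[\ell_m]$. The coefficients of $P$ are
polynomials in these, so $P$ is holomorphic on $\Delta$. The polynomial equations
(\ref{H}) persist by analytic continuation. Thus $P$ belongs to an algebraic
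solution on $\Delta$. Its potential $a_1[\ell_m]$ tends to $a_1[\ell]$ uniformly
on $\Delta$.
\eop

\section{The density theorem}\label{Smain}

\begin{theo}\label{main}
Fix $E$ and $F$ as in Definition {\em\ref{symm}}, and let $u$ be any solution of
the dKP equation which is holomorphic near the origin. There is a polydisc
$\Delta$ such that, for every $\nu\geq0$, the function $u$ is the uniform limit on
$\Delta$ of Painlev\'e solutions {\em(\ref{scaled})} which have the same $\nu$-jet
as $u$ at the origin.
\end{theo}
The proof needs two further approximations. Call an algebraic solution
\emph{pure} if $P$ has degree $n$ and $Q$ is a non-zero constant multiple of
$(P^{1+1/n})_+$.

\subsection{Reduction to pure solutions}

\begin{prop}\label{pure}
The potential of an algebraic solution on $\Delta$ is a uniform limit of
potentials of pure solutions on $\Delta$.
\end{prop}
{\bf Proof.} \emph{Step 1: adjacent degrees.} Let $\deg P=m$ and take
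$N\geq\deg Q+3$. In (\ref{H}) replace $c_{m+N}=0$ by a small number $m\ep\neq0$.
Lemma \ref{hodlemma} and (S) give a nearby algebraic solution $(\tilde P,\tilde Q)$
on $\Delta$, with
\[
\tilde Q=\ep(\tilde P^{N/m})_++\mbox{terms of degree at most }N-3 .
\]
Thus $\tilde Q/\ep$ is a Lax polynomial of degree $N$ with the same potential as
$\tilde P$. It follows that $(\tilde Q/\ep,-\ep\tilde P)$ is again an algebraic
solution. (This exchange is the classical form of $p$--$q$ duality \cite{FKN}.)

Choose $N\geq m+4$, and apply the same perturbation to the new pair with $N-1$ in
place of $N$. We may therefore assume from now on that
\[
\deg P=j+1,\qquad Q=\kappa q,
\]
where $\kappa\neq0$ is constant, and $q$ is a Lax polynomial of degree $j\geq2$
with the same potential $u$ as $P$.

The series $K=P/q$ is normalised, with potential $u$. For $M=\kappa q^2/2$ we find
\[
K'\d M-M'\d K=\kappa(P'\d q-q'\d P)=e_u .
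\]
By Lemma \ref{times},
\begin{equation}\label{qsq}
\frac\kappa2q^2=\sum_{k=1}^{2j+1}t_kK^{k-1}+O(\la^{-1}),
\end{equation}
with $t_k$ of the form (\ref{tk}). We use these $t_k$ for the rest of the proof.

\emph{Step 2: a degeneration.} Put $n=3j+1$. For $\eta\neq0$ we seek a Lax
polynomial $\Pi$ of degree $n$ such that
\begin{equation}\label{Pi}
\Big(\theta\,\Pi^{1+1/n}+\sum_{k=1}^{2j+1}t_k\Pi^{k/n-1}\Big)_-=O(\la^{-n}),
\qquad\theta=-\frac{\kappa n^2\eta^2}{n+1}.
\end{equation}
By Lemma \ref{hodlemma}, and since $2j+1<n$, any such $\Pi$ belongs to a pure
solution.

Write $\Pi=\Lambda^n+p/\eta$, where $\deg p\leq j$ and $\Lambda^n$ is a Lax
polynomial with no terms of degree $\leq j$. If $\Lambda=\la+\sum b_i\la^{-i}$,
then $b=(b_1,\dots,b_{2j-1})$ and the coefficients of $p$ are coordinates on the
space of polynomials $\Pi$. The potential of $\Pi$ is $b_1$. Since $3j+1-2n=-n$,
the binomial series gives
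\begin{align*}
\Pi^{1+1/n}&=\Lambda^{n+1}+\frac{n+1}{n\eta}\,p\Lambda
+\frac{n+1}{2n^2\eta^2}\,p^2\Lambda^{1-n}+O(\la^{-n}),\\
\Pi^{k/n-1}&=\Lambda^{k-n}+O(\la^{-n})\qquad(k\leq2j+1).
\end{align*}
Therefore (\ref{Pi}) is equivalent to
\[
\Big(\theta\Lambda^{n+1}-\kappa n\eta\,p\Lambda
+\Lambda^{1-n}\Big[\sum_{k=1}^{2j+1}t_k\Lambda^{k-1}-\frac\kappa2p^2\Big]\Big)_-
=O(\la^{-n}).
\]
The term with the square bracket is $O(\la^{-j})$. Divide the coefficients of
$\la^{-1},\dots,\la^{1-j}$ by $\eta$, and leave the other $2j+1$ coefficients
unchanged. The resulting $3j$ equations are polynomial in $\eta$. At $\eta=0$ they
are equivalent, by an invertible triangular transformation, to
\begin{equation}\label{limit}
(p\Lambda)_-=O(\la^{-j}),\qquad
\frac\kappa2p^2=\sum_{k=1}^{2j+1}t_k\Lambda^{k-1}+O(\la^{-1}).
\end{equation}
Take $p=q$, and choose $b$ so that $\Lambda=K+O(\la^{-2j})$. Then
$p\Lambda=P+O(\la^{-j})$, and with (\ref{qsq}) this shows that (\ref{limit}) holds
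on $\Delta$. Moreover $b_1=u$.

\emph{Step 3: non-degeneracy.} Let $(\delta b,\delta p)$ solve the linearisation
of (\ref{limit}) at this solution, with the $t_k$ fixed. Put $W=p\Lambda$. The
first equation gives $\delta W=S+O(\la^{-j})$, with $S$ a polynomial. The second,
together with Lemma \ref{times}, gives
\[
0=\big(p\Lambda'\delta p-pp'\delta\Lambda\big)_+
=\big(W'\delta p-p'\delta W\big)_+=P'\delta p-q'S .
\]
As $P'$ and $q'$ are coprime, $\delta p=fq'$ and $S=fP'$ for some polynomial $f$.
Hence
\[
q\,\delta\Lambda=\delta W-\Lambda\,\delta p=f\,(P'-\Lambda q')+O(\la^{-j}).
\]
The left side is $O(\la^{j-1})$, whereas $P'-\Lambda q'=\la^j+\dots$. So $f=0$.
It follows that $\delta p=0$ and $\delta\Lambda=O(\la^{-2j})$, that is,
$\delta b=0$.

By (S), equation (\ref{Pi}) has a holomorphic solution on $\Delta$ for all small
$\eta\neq0$, and its potential $b_1$ tends uniformly to $u$.
\eop

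\subsection{Contraction to the Heisenberg algebra}

\begin{prop}\label{contr}
The potential of a pure solution on $\Delta$ is a uniform limit of Painlev\'e
solutions on $\Delta$.
\end{prop}
{\bf Proof.} Let $n$ be the degree of the Lax polynomial $P$ of the pure solution.
We form the $H_k$ from (\ref{Lfin}), and let $\Phi$ be the symmetric solution of
(\ref{nahm}). Put
\[
\ep\cdot a=(\ep^2a_1,\dots,\ep^na_{n-1}),\qquad
\Phi_k^\ep(a)=\ep^k\Phi_k(\ep\cdot a).
\]
Since $H_k(\ep\la,\ep\cdot a)=\ep^kH_k(\la,a)$, the $\Phi^\ep_k$ also solve
(\ref{nahm}). Expand them in the basis
\[
E_\ep=\ep^{n+1}E,\qquad F_\ep=\ep^nF,\qquad Z_\ep=\ep^{2n+1}Z .
\]
Their components at $a=0$ do not depend on $\ep$, because
$\Phi_{n+1}^\ep=E_\ep$, $\Phi_n^\ep(0)=F_\ep$, and the others vanish. We have
$[E_\ep,F_\ep]=Z_\ep$. The brackets $[Z,E]$ and $[Z,F]$ are orthogonal to $Z$, and
so are combinations of $E$ and $F$. Hence the remaining structure constants in the
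new basis are constant multiples of $\ep^{2n}$, $\ep^{2n+1}$ and $\ep^{2n+2}$.

The equations for the components are therefore polynomial in $\ep$. At $\ep=0$
they are (\ref{nahm}) for the Heisenberg algebra $[E_0,F_0]=Z_0$. There the
solution is
\[
\Phi_k^0=\delta_{k,n+1}E_0+\delta_{k,n}F_0+\gamma_k(a)Z_0,\qquad
\sum_kH_k'\,\d\gamma_k=H_n'\,\d H_{n+1}-H_{n+1}'\,\d H_n ,
\]
and it is polynomial in $a$. Apply continuous dependence for ODEs along the rays
from $a=0$. This shows that the components of $\Phi^\ep$ tend to those of $\Phi^0$
uniformly on any ball in the space of $a$.

Introduce coordinates $(\xi_1,\xi_2)$ on the orbit (\ref{orbit}) by
\[
\mu(E)=\ep^n\xi_1,\qquad\mu(F)=\ep^{n+1}\xi_2,\qquad
\mu(Z)=\big(1-\mathcal{K}(\ep^n\xi_1,\ep^{n+1}\xi_2)\big)^{1/2},
\]
with the root near $1$. The values of $\ep^{-2n-1}\mu$ on $E_\ep,F_\ep,Z_\ep$ are
$\xi_1,\xi_2,\mu(Z)$. Consequently the functions
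\begin{equation}\label{tau}
\tau_k^\ep(a,\xi)=\ep^{-2n-1}\mu(\Phi_k^\ep(a))
=\ep^{k-2n-1}\mu(\Phi_k(\ep\cdot a))
\end{equation}
converge uniformly on compact sets to
$\tau_k^0=\gamma_k+\delta_{k,n+1}\xi_1+\delta_{k,n}\xi_2$. This limit is the map
(\ref{map}) for the Heisenberg algebra and the orbit $\mu(Z_0)=1$. It satisfies
\begin{equation}\label{heis}
\sum_kH_k'\,\d\tau_k^0=H_n'\,\d(H_{n+1}+\xi_2)-H_{n+1}'\,\d(H_n-\xi_1).
\end{equation}

Now let $a_1,\dots,a_{n-1}$ be the first coefficients of $P^{1/n}$, so that
$a_1=u$. Then $P=nH_n(a)$, and $(P^{1+1/n})_+$ differs from $(n+1)H_{n+1}(a)$ only
in its constant term. Thus
\[
P=nH_n,\qquad Q=\frac{H_{n+1}+\xi_2}{n\kappa_1},
\]
for a holomorphic function $\xi_2$ on $\Delta$ and a constant $\kappa_1\neq0$.
Put $\xi_1=0$. By (\ref{string}), the right side of (\ref{heis}) equals
$\kappa_1e_u$. So these functions $(a,\xi)$ solve
\begin{equation}\label{final}
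(\tau_1^\ep,\dots,\tau^\ep_{n+1})
=(c_1+\kappa_1x,\;c_2+\kappa_1y,\;c_3+\kappa_1t,\;c_4,\dots,c_{n+1})
\end{equation}
at $\ep=0$, for suitable constants $c_k$. The polynomials $H_n'$ and $H_{n+1}'$
are coprime along this solution, and the stabiliser is $\C Z_0$. By the first part
of Theorem \ref{hodo}, the solution is non-degenerate.

By (S), equation (\ref{final}) has a non-degenerate solution on $\Delta$ for small
$\ep\neq0$, and its component $a_1$ tends uniformly to $u$. Formula (\ref{tau})
shows that $\ep^2a_1$ is a value of $U_n$ at the point
$t_k=\ep^{2n+1-k}\tau_k^\ep$. Hence $a_1$ has the form (\ref{scaled}), with
$\kappa=\kappa_1\ep^{2n+1}$.
\eop

\subsection{Proof of Theorem \ref{main}}

Take $L$ from Lemma \ref{laxlemma}(a), and let $\ell$ be its restriction to
$y=t=0$. Then $u=a_1[\ell]$, and (\ref{bounds}) holds for some $R$ and $r$. Put
$\Delta=\Delta(4R,r/5)$. Propositions \ref{algdense}, \ref{pure} and \ref{contr}
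show that $u$ is a uniform limit of Painlev\'e solutions on $\Delta$.

It remains to match the jets. By (\ref{dkp}), the $\nu$-jet of a solution is
determined by the $(\nu+1)^2$ numbers
\[
J(u)=\big(\p_x^i\p_t^j\p_y^lu(0)\big),\qquad l\in\{0,1\},\quad i+j+l\leq\nu .
\]
With the same range of indices, consider the family
\[
\ell_\sigma=\ell+\sum\sigma_{ijl}\,x^{i+j+l}\la^{-1-2j-l}.
\]
Equations (\ref{by}) and (\ref{bt}) are homogeneous when $a_k,\p_x,\p_y,\p_t$ have
weights $k+1,0,1,2$. Hence $\p_x^i\p_t^j\p_y^la_1$ equals
$\p_x^{i+j+l}a_{1+2j+l}$ plus terms which involve only $a_k$ with $k<1+2j+l$. The
map $\sigma\mapsto J(a_1[\ell_\sigma])$ is therefore triangular with non-zero
constant diagonal, and $\sigma=0$ is a non-degenerate solution of
$J(a_1[\ell_\sigma])=J(u)$.

Restrict $\sigma$ to a closed ball so small that $\ell_\sigma$ satisfies
(\ref{bounds}). The three propositions give Painlev\'e solutions
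$\tilde u_\sigma$, holomorphic in $\sigma$, which tend to $a_1[\ell_\sigma]$
uniformly on $\Delta$ and uniformly in $\sigma$. By Cauchy's inequalities
$J(\tilde u_\sigma)\to J(a_1[\ell_\sigma])$. By (S), the equation
$J(\tilde u_\sigma)=J(u)$ eventually has a solution $\sigma$, and this solution
tends to $0$. The corresponding functions $\tilde u_\sigma$ have the required jet,
and converge to $u$ on $\Delta$.
\eop

\noindent{\bf Remarks.}
\begin{itemize}
\item If $E$, $F$ and $u$ are real, the approximating solutions can be taken real.
With real small parameters every construction above commutes with complex
conjugation, because the solution in (S) is locally unique.
\item No finite part of either hierarchy would suffice, even if all its solutions
were allowed. For fixed $n$, the derivatives of $U$ are rational functions of
$(a,\Phi,\mu)$, that is, of $4n+5$ variables, and rescaling leads to solutions of
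the same kind. So for $(\nu+1)^2>4n+5$ the jets $J$ of these solutions, and of
their limits, lie in a proper algebraic subvariety of $\C^{(\nu+1)^2}$. By
contrast, Theorem \ref{main} shows that any polynomial differential equation
satisfied by all Painlev\'e solutions holds for every holomorphic solution of dKP.
\end{itemize}

\section{Examples}\label{Sex}

Take the Painlev\'e I hierarchy in the gauge of Section \ref{Shier}, with the
constants of integration of the symmetric solution. The gauge transformation
preserves the orbits, so (\ref{map}) reads
\begin{equation}\label{expl}
\sum_kt_kH_k'=\mu_1\beta-\mu_2\beta_s+\mu_3\gamma,\qquad\mu_2^2+\mu_1\mu_3=C .
\end{equation}
\begin{itemize}
\item For $n=2$ we have $s=u$, $\beta=\la+v$ and $\gamma=\la^2-v\la+v^2+u$, where
$v_{uu}+6v^2+2u=0$. Eliminating $\mu$ from (\ref{expl}) gives
\[
(x-vy-2v^2t)^2+v_u^2\,t(y+vt)=Cv_u^2 .
\]
Up to normalisation this is the Painlev\'e I quadric of \cite{DT}.

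\item For $n=3$ we have $a=(u,s)$. The identity
$\p_i(\alpha^2+\beta\gamma)=\tr(AB_i')$ shows that
$\alpha^2+\beta\gamma=\la^5+3u\la^3+s\la^2+O(\la)$. Comparing coefficients gives
\[
\beta=\la^2+v\la+\tfrac32v^2+\tfrac14v_{ss}+\tfrac32u
\]
and the fourth order analogue of Painlev\'e I,
\begin{equation}\label{PI2}
v_{ssss}+20vv_{ss}+10v_s^2+40v^3+24uv+8s=0 .
\end{equation}
The compatibility of $B_1$ and $B_2$ is the KdV equation
\begin{equation}\label{kdv}
v_u=\tfrac14v_{sss}+3vv_s .
\end{equation}
On the hyperplane $t_4=0$ we get $\mu_3=0$ and $\mu_1=t$, while $c=-\mu_2$ is a
constant. So (\ref{expl}) becomes
\begin{equation}\label{newsol}
x=t\big(\tfrac32v^2+\tfrac14v_{ss}+\tfrac12u\big)+c\,v_u,\qquad y=tv+c\,v_s .
\end{equation}
Eliminating $s$ yields a solution $u(x,y,t)$ of dKP.

This can be checked independently. For any common solution of (\ref{PI2}) and
(\ref{kdv}), define $z$ by $z_s=-v$ and $z_u=-\beta|_{\la=0}$, and put $m=cv$. Then
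\[
z_{uu}+z_sz_{us}-z_uz_{ss}+1=0,\qquad m_{uu}+z_sm_{us}-z_um_{ss}=0,
\]
and (\ref{newsol}) is the two-phase formula $x+(z_u+u)t=m_u$, $y+z_st=m_s$ of
\cite[Proposition 1]{FHZ}.
\end{itemize}

\section{Final comments on associated geometries}\label{Sgeo}

The affine change of coordinates in (\ref{scaled}) multiplies the metric
(\ref{EW}) by a constant and preserves $\omega$. So the EW structure of a
Painlev\'e solution is locally isomorphic to the one which $U_n$ defines on a
three-plane $t_4=c_4,\dots,t_{n+1}=c_{n+1}$.

In four dimensions, Dunajski \cite{Du} described anti-self-dual null-K\"ahler
structures with a symmetry by the metrics
\begin{equation}\label{nullK}
g=Vh-V^{-1}(\d z+\chi)^2,\qquad\d\chi=\ast\big(\d V+\tfrac12\omega V\big).
\end{equation}
Here $(h,\omega)$ is given by (\ref{EW}), and $V\neq0$ solves the linearised dKP
equation $V_{yy}-V_{xt}+(uV)_{xx}=0$.

\begin{col}
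Every analytic EW structure {\em(\ref{EW})} is locally a limit, with all
derivatives, of EW structures defined by the functions $U_n$. Every analytic
metric {\em(\ref{nullK})} is locally a limit of metrics {\em(\ref{nullK})} in
which $u$ is a Painlev\'e solution and $V$ is a constant linear combination of the
derivatives $\p u/\p c_k$.
\end{col}
{\bf Proof.} The first statement follows from Theorem \ref{main} and Cauchy's
inequalities. For the second, the Cauchy--Kovalevskaya theorem in $y$ gives a
holomorphic family $u_\sigma$ of dKP solutions with the Cauchy data of
$u+\sigma V$. By uniqueness $\p_\sigma u_\sigma=V$ at $\sigma=0$. Lemma
\ref{laxlemma}(a) and Propositions \ref{algdense}, \ref{pure} and \ref{contr}
apply to this family. They give Painlev\'e solutions
$\tilde u_\sigma\to u_\sigma$ in which only the $c_k$ depend on $\sigma$. Hence
$\p_\sigma\tilde u_\sigma|_{\sigma=0}$ has the stated form, solves the linearised
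equation, and tends to $V$. After a change $z\to z+f(x,y,t)$ we may take $\chi$ to
be given by the homotopy formula of the Poincar\'e lemma. The one-forms $\chi$
then converge as well.
\eop

We have used the symmetric solutions only near $a=0$, where they are convergent
power series. We do not know whether Theorem \ref{main} remains true for an
arbitrary choice of one transcendent from each member of the Painlev\'e I
hierarchy.

\end{document}
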